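\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\del}{\partial}
\newcommand{\delb}{\bar\partial}
\newcommand{\Db}{\bar D}
\newcommand{\Wb}{\bar W}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cc}{\mathrm{c.c.}}

\title{On Global Superspace Chern-Simons-like Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

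\begin{document}
\maketitle

\begin{abstract}
We classify the $N=2$ supersymmetric higher-derivative terms on a four-dimensional Coulomb branch $M$ which are standard superspace integrals of field strength superfields on every patch, but not globally. The classification covers $\SU(2)_R$-invariant terms modulo field redefinitions, at any rank, with any electric-magnetic monodromy, and with any number of derivatives. When $M$ is Stein, as it is in four-dimensional gauge theories, these terms occur only with four and five derivatives. They are given by $H^2(M,\Lambda^2E)$ and $H^4(M,\C)$ respectively, where $E$ is the local system of central charges. We construct one in pure $\SU(N)$ gauge theory for every $N\ge3$. On a general $M$ the five-derivative terms are Bott-Chern classes of type $(1,3)$, and the terms with $w\ge6$ derivatives are Dolbeault classes of type $(0,2w-7)$. On a non-compact rank-one Coulomb branch every higher-derivative term is globally a full superspace integral.
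\end{abstract}

\section{Introduction}

The effective action of a theory with a moduli space of vacua is built one patch at a time. Symmetry determines which terms can appear near a given vacuum at each order in the derivative expansion, and the local expressions must then be glued together. Since different expressions can describe the same interaction, the gluing can produce terms which have the expected form on each patch and do not have it globally. A list of the terms with globally defined coefficient functions misses them.

A particle moving on a manifold $M$ shows what is involved. Its one-derivative Lagrangian is locally $a_i(x)\dot x^i$. The one-form $a$ has no effect when $a=df$, and $f$ in turn drops out when it is constant. These two facts imply that the couplings with no global $a$ are classified by $H^2(M,\R)$. To solve the global problem one thus needs the local terms, the relations among them, and the relations among the relations.

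On the Coulomb branch of an $N=2$ theory the standard higher-derivative terms are integrals over the full superspace, starting with $\int d^8\theta\,\cH(W,\Wb)$ \cite{h,dgr}, and the holomorphic four-derivative term $\int d^4\theta\,\cG_{ab}(W)\,\del_\mu W^a\del^\mu W^b$ \cite{aabe1}. Argyres, Awad, Braun and Esposito \cite{aabe2} asked whether there are others. Among the four-derivative terms with one explicit potential superfield they found a family, labelled by Dolbeault classes, which takes the standard form only locally. They called these terms globally superspace Chern-Simons-like. Their construction does not apply in the presence of electric-magnetic monodromies, and they did not determine whether it is exhaustive. They also left open whether a global obstruction can make the holomorphic term independent of the $\cH$ terms at rank one.

The supersymmetric deformations of $N=2$ superconformal theories have since been classified \cite{allm,cdi}. Applied to free vector multiplets, as in \cite{cdi}, this gives the leading part of any term in an expansion around one vacuum. Higher-derivative F-terms in superconformal rank-one effective theories were excluded in \cite{hmorw}. These results do not address the gluing problem. The closest work which does is that of Beasley and Witten \cite{bw}, on $N=1$ sigma model terms which are locally but not globally D-terms.

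In this paper we solve the gluing problem on the Coulomb branch. Let $\CS_w(M)$ be the real vector space of $w$-derivative terms modulo the globally defined standard ones; the precise definition is in section 2. For any special K\"ahler manifold $M$ we show that $\CS_3=0$ and
\begin{equation}\label{main}
\begin{aligned}
\CS_4(M)&\cong\ker\big[H^1(M,\cE/\Lambda^2E)\to H^1(M,\cT)\big],\\
\CS_5(M)&\cong H^{1,3}_{\rm BC}(M),\\
\CS_w(M)&\cong H^{0,2w-7}_{\delb}(M),\qquad w\ge6 .
\end{aligned}
\end{equation}
Here $E$ is the real local system of central charges, $\cE$ is a holomorphic bundle built from it, $\cT$ is the bundle of holomorphic quadratic forms, and $H_{\rm BC}$ is Bott-Chern cohomology. The smooth part of the Coulomb branch of a four-dimensional gauge theory is the complement of a hypersurface in $\C^n$, and so is Stein. For Stein $M$ the answer becomes topological:
\begin{equation}\label{stein}
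\CS_4(M)\cong H^2(M,\Lambda^2E),\qquad \CS_5(M)\cong H^4(M,\C),\qquad \CS_w(M)=0\quad(w\ge6).
\end{equation}
The Dolbeault group used in \cite{aabe2} vanishes on a Stein manifold, so none of the terms in (\ref{stein}) is of the type found there.

The paper is organized as follows. Section 2 gives a duality-covariant definition of the terms and writes down three complexes of relations among them. Section 3 proves that the complexes are exact for free fields, taking the classification of \cite{allm,cdi} as input. Section 4 extends the proof to any prepotential and to smooth coefficient functions. In section 5 we deduce (\ref{main}) and (\ref{stein}), answer the rank-one question, and give examples. A reader interested only in the new terms can go from section 2 to section 5.

\section{Derivative expansions, duality, and local relations}

We consider $n$ abelian vector multiplets and no hypermultiplets, and use the harmonic superspace notation of \cite{gios,aabe2}. The derivative weights are $w(W)=0$, $w(D)=w(\Db)=\frac12$ and $w(\del_\mu)=1$. A \emph{singlet} is an invariant of both the Lorentz group and $\SU(2)_R$.

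\paragraph{Central charges and field equations:}
Let $M$ be the smooth part of the Coulomb branch, which we take to be connected. On each patch there are special coordinates $W^a$ and a prepotential $\mathcal F$, with $W_{Da}=\del_a\mathcal F$, $\tau_{ab}=\del_a\del_b\mathcal F$ and ${\rm Im}\,\tau>0$. Between patches $(W,W_D)$ changes by a real symplectic matrix and a constant complex shift \cite{sw}. The holomorphic functions
\begin{equation}
z=e_aW^a+m^aW_{Da}+k,\qquad e_a,m^a\in\R,\quad k\in\C,
\end{equation}
therefore form a local system $E$ of real rank $2n+2$. The Bianchi identities and the field equations of the two-derivative action together say that the $W^a$ are chiral and that
\begin{equation}\label{eom}
(D^+)^2z=(\Db^+)^2\bar z\qquad\text{for all }z\in E .
\end{equation}

A gauge-invariant local operator is a polynomial in the covariant derivatives of $W$ and $\Wb$ whose coefficients are smooth functions on $M$. Let $\cA$ be the sheaf of these operators modulo (\ref{eom}). Since (\ref{eom}) makes no choice of duality frame, $\cA$ is defined on all of $M$. It is graded by weight, and is acted on by the superalgebra $\ft$ spanned by $D$, $\Db$ and $\del_\mu$.

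The component equations can be solved for the auxiliary fields, and for all derivatives of fields with a contracted pair of spinor indices. They impose nothing further. Indeed, the only identities among their linearizations come from $d^2=0$ applied to the $2n$ electric and magnetic field strengths, and these also hold in the nonlinear theory. So on a patch $\cA$ is freely generated over the smooth functions by $\del^{k+1}\phi$, $\del^k\psi$, $\del^kF$ and their conjugates, with all spinor indices of each type symmetrized. In each weight it is the sheaf of smooth sections of a vector bundle of finite rank.

\paragraph{Terms in the action:}
For $w\ge3$, let $\cI_w$ be the sheaf of real singlets of weight $w$ in $\cA$ whose $D$ and $\Db$ variations are locally total derivatives, modulo the singlets which are themselves locally total derivatives. A \emph{$w$-derivative term} is a global section of $\cI_w$. In other words, it is a first-order deformation of the two-derivative action, modulo field redefinitions and theta terms. We impose no growth conditions at the singularities of the Coulomb branch.

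This definition does not restrict the number of potential superfields. In four dimensions, a Poincar\'e-invariant Lagrangian for abelian gauge fields and neutral matter which is gauge invariant up to a total derivative is locally equivalent to a strictly gauge-invariant one \cite{bbh}. Any local singlet invariant of weight $w$ written with $V^{++}$ thus defines a section of $\cI_w$.

We define $\CS_w(M)$ to be $\cI_w(M)$ modulo the terms $\int d^8\theta\,X$ with $X\in\cA(M)$, and, for $w=4$, also modulo the holomorphic terms with globally defined $\cG$. At four derivatives this is the criterion used in \cite{aabe2}.

\paragraph{Four-derivative terms:}
Let $\cO$ be the sheaf of holomorphic functions, $C^\infty$ that of real smooth functions, and $\cT$ that of holomorphic symmetric forms $\cG=\cG_{ab}\,dW^adW^b$. To a pair $(\cH,\cG)\in C^\infty\oplus\cT$ we assign the analytic superfield
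\begin{equation}\label{L4}
\begin{aligned}
\cL^{+4}={}&(D^+)^2(\Db^+)^2\cH+(D^+)^2\big(\cG_{ab}\,D^+W^a\!\cdot\! D^+W^b\big)\\
&+(\Db^+)^2\big(\bar\cG_{ab}\,\Db^+\Wb^a\!\cdot\!\Db^+\Wb^b\big)
\end{aligned}
\end{equation}
and the term $\int d^4x\,du\,d^4\theta^+\cL^{+4}$. Up to nonzero constant factors, its three pieces are the $\cH$ term, the holomorphic term, and the conjugate of the latter.

Now let $z\in E$ and $f\in\cO$, and take
\begin{equation}\label{rel}
\cH=\bar zf+z\bar f,\qquad \cG=dz\,df .
\end{equation}
By (\ref{eom}), $(\Db^+)^2(\bar zf)=f(D^+)^2z$. The part of $\cL^{+4}$ containing $f$ is then
\begin{equation}
(D^+)^2\big[f(D^+)^2z+D^+f\!\cdot\! D^+z\big]=(D^+)^2\,D^+\!\cdot(fD^+z)=0 ,
\end{equation}
and the part containing $\bar f$ vanishes in the same way. So (\ref{rel}) is a relation.

The pair (\ref{rel}) depends only on the class of $z\otimes f$ in
\begin{equation}
\cE=(E\otimes_\R\cO)\,\big/\,\langle\,k\otimes f-1\otimes\bar kf\ :\ k\in\C\,\rangle ,
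\end{equation}
which is a holomorphic vector bundle of rank $2n+1$. It vanishes on $z\otimes z'-z'\otimes z$ for $z,z'\in E$. Sending $z\wedge z'$ to this element, with $\Lambda^2$ taken over $\R$, we obtain a complex
\begin{equation}\label{seq4}
0\to\Lambda^2E\to\cE\to C^\infty\oplus\cT\to\cI_4\to0 .
\end{equation}

\paragraph{Terms with more derivatives:}
Put $v=w-4\ge1$. A full superspace integral vanishes when its integrand lies in $\ft\cA$. The higher relations of this kind are organized by the Lie algebra homology of $\ft$, a tool used for maximally supersymmetric theories in \cite{ms,clwy}. Let $\cC_q$ be the sheaf of real singlets of total weight $v$ in $\Lambda^q\ft\otimes\cA$, where $\Lambda^q$ is the graded exterior power, and let $\delta:\cC_q\to\cC_{q-1}$ be the Chevalley-Eilenberg boundary. Each factor of $\ft$ has weight at least $\frac12$, so $q\le2v$.

We combine the dotted index and the $\SU(2)_R$ index of $\Db$ into an $\mathrm{SO}(4)$ vector index $m$. The factors in $\Lambda^q\ft$ corresponding to $\Db_m$ are commuting variables $\lambda_m$. The part of $\delta$ which removes one of them is
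\begin{equation}
\delta'=\Db_m\,\del/\del\lambda_m ,
\end{equation}
where $\Db_m$ acts on $\cA$, and by the bracket on the other factors. For holomorphic $f$ the chain $(\lambda^2)^vf(W)+\cc$ is a cycle. This gives the first map in the complex
\begin{equation}\label{seq6}
0\to\cO\to\cC_{2v}\to\cdots\to\cC_1\to\cC_0\xrightarrow{\ \int d^8\theta\ }\cI_{v+4}\to0 .
\end{equation}

The Dolbeault complex maps into (\ref{seq6}). Write $\Omega^{p,q}$ for smooth forms, and set $\bar\psi^a_m=\Db_m\Wb^a$ and $\eta^a=\bar\psi^a_m\,\del/\del\lambda_m$. Since the $\Db_m$ anticommute, $\delta'$ anticommutes with $\eta^a$. So the map
\begin{equation}\label{dol}
\Omega^{0,k}\to\cC_{2v-k},\qquad \alpha\mapsto\alpha_{\bar a_1\ldots\bar a_k}\,\eta^{a_1}\cdots\eta^{a_k}(\lambda^2)^v+\cc
\end{equation}
takes $\delb$ to $\delta$. It sends a $(0,2v)$-form $\beta$ to a nonzero multiple of $X_\beta+\cc$, where
\begin{equation}\label{Xbeta}
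X_\beta=\beta_{\bar a_1\ldots\bar a_{2v}}\,(\bar\psi^{a_1}_{m_1}\bar\psi^{a_2}_{m_1})\cdots(\bar\psi^{a_{2v-1}}_{m_v}\bar\psi^{a_{2v}}_{m_v}) .
\end{equation}
In particular $\int d^8\theta\,X_\beta$ vanishes when $\beta$ is $\delb$-exact.

For $v=1$ there is one more relation. If $\beta$ is antiholomorphic then any three $D$'s annihilate $X_\beta$, because any two annihilate $\bar\psi$. Writing $\bar\Omega^q$ for antiholomorphic forms, we therefore replace (\ref{seq6}) at five derivatives by
\begin{equation}\label{seq5}
0\to\C\to\cO\oplus\bar\Omega^0\to\Omega^{0,0}\oplus\bar\Omega^1\to\Omega^{0,1}\oplus\bar\Omega^2\to\Omega^{0,2}\to\cI_5\to0 .
\end{equation}
The maps are, in order,
\begin{gather*}
k\mapsto(k,-k),\qquad (f,\gamma)\mapsto(f+\gamma,-d\gamma),\qquad (\alpha,\gamma)\mapsto(\delb\alpha+\gamma,-d\gamma),\\
(\alpha,\gamma)\mapsto\delb\alpha+\gamma,\qquad \beta\mapsto\textstyle\int d^8\theta\,X_\beta+\cc
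\end{gather*}

The next two sections prove the following statement. \emph{On any $M$, $\cI_3=0$, and the sequences of sheaves (\ref{seq4}), (\ref{seq5}) and, for $v\ge2$, (\ref{seq6}) are exact.}

\section{Free-field arguments}

Fix a vacuum $p\in M$, shift $W$ and $W_D$ to vanish there, and Taylor expand all coefficient functions. The \emph{degree} of a monomial is the number of fields in it, including undifferentiated scalars. We also give degree one to $dW$, to $d\Wb$, and to the nonzero elements of $E$ vanishing at $p$. None of the maps of section 2 lowers the degree. Keeping only their degree-preserving parts replaces $\cA$ by the algebra $A$ of polynomial operators of $n$ free vector multiplets with coupling $\tau(p)$. In this section we prove exactness at this leading order. We write $I_w$ for the space of free $w$-derivative terms.

\paragraph{Superconformal input:}
The algebra $A$ is a direct sum of unitary irreducible representations of the superconformal algebra $\mathfrak g$, whose complexification is $\mathfrak{sl}(4|2)$. So $A$ is the direct sum of the primaries and $\ft A$. We label operators by their dimension $\Delta$, Lorentz spins $(j,\bar\jmath)$, $\SU(2)_R$ spin $R$, and $\mathrm U(1)_R$ charge $r$, with $r(\phi)=1$. The weight is $\Delta$ minus the degree. Set $c=\Delta-r$ and $\bar c=\Delta+r$, which are exchanged by conjugation. The values of $c$ are
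\begin{equation}\label{table}
\begin{array}{c|ccccccccc}
&\phi&\psi&F&\bar\phi&\bar\psi&\bar F&D&\Db&\del_\mu\\ \hline
c&0&1&2&2&2&2&1&0&1
\end{array}
\end{equation}

We use three published results.
\begin{enumerate}
\item[(i)] A unitary multiplet is either \emph{long}, that is, freely generated from its primary by $\ft$, or \emph{short}. For a short multiplet the product over independent signs
\begin{equation}\label{Pi}
\Pi=\prod_{\pm,\pm}\big[c\pm(2\bar\jmath+1)\pm(2R+1)\big]\ \prod_{\pm,\pm}\big[\bar c\pm(2j+1)\pm(2R+1)\big]
\end{equation}
vanishes on the primary. A singlet primary is long exactly when $c>2$ and $\bar c>2$ \cite{dp}.

\item[(ii)] The center of $U(\mathfrak g)$ contains an element $\zeta$ whose Harish-Chandra image, and so whose value on any primary, is $\Pi$. Up to normalization $\Pi$ is the product of the positive odd roots evaluated on the $\rho$-shifted weight, and this product lies in the Harish-Chandra image by \cite{kac}.

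\item[(iii)] Modulo total derivatives and the identity, the Lorentz-scalar supersymmetric deformations are the following and their conjugates (\cite{allm}, appendix C; \cite{cdi}, table 22). In each case $X$ is a Lorentz-scalar primary.
\begin{enumerate}
\item[(a)] $D^4\Db^4X$, with $X$ long.
\item[(b)] The spin $R-1$ part of $D^4\Db^2X$, where $X$ has $c=2R\ge2$ and $\bar c>2R+2$.
\item[(c)] $D^4X$, where $X$ has $c=R=0$.
\item[(d)] Certain descendants of an $X$ with $c=\bar c=2R>0$.
\end{enumerate}
In cases (a) and (b), independent multiplets give independent deformations.
\end{enumerate}

By (\ref{table}), the highest $\SU(2)_R$ component of an operator with $c=2R$ is built from $\phi$ and exactly $2R$ factors of $\psi^+$. It has weight $R$ and $\bar c\ge4R$. So case (d) does not occur in $A$, case (c) has $w=2$, and case (b) has $w=R+3$. It follows that $I_3=0$, that $I_4$ comes from (a) and from (b) with $R=1$, and that $I_w$ comes only from (a) when $w\ge5$.

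\paragraph{Total derivatives:}
We will also need the cohomology of the spacetime exterior derivative on $A$-valued forms. Below the top form degree this is the Koszul homology of the $\del_\mu$. It is given by the null operators of the conformal multiplets in $A$ and by the identities they obey.

The only unitary conformal multiplets with null operators are the identity, the free fields, and the conserved currents \cite{mack}. Each field contributes at least $1$ to $\Delta-j-\bar\jmath$. So the free fields in $A$ are $\phi$, $\psi$, $F$ and their conjugates, and the currents are bilinears of weight $j+\bar\jmath$. For $\phi$, $\psi$ and the currents, the null operator (the field equation or the divergence) lies strictly above the unitarity bound and obeys no identity. For $F$ there is the single identity $d(dF)=0$. A null operator which is a Lorentz scalar or has spin $\frac12$ has weight at most $\frac52$. For $w\ge3$ we conclude:
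\begin{enumerate}
\item[(T1)] Let $K^k$ be the real singlet $k$-forms with coefficients of weight $w-4+k$. The complex $0\to K^0\to\cdots\to K^4$ has no cohomology below $K^4$, except for the constants when $w=4$ and the $2n$ field strengths when $w=3$.
\item[(T2)] A conserved current $J^\mu$ of weight $w-\frac12$ carrying one extra spinor index is of the form $\del_\nu B^{[\mu\nu]}$.
\end{enumerate}

\paragraph{Four derivatives:}
A polynomial $\cH$ of bidegree $(k,l)$ in $(\phi,\bar\phi)$ is a primary with $\bar c=2k$ and $c=2l$, and so is long exactly when $k,l\ge2$. The Lorentz scalars with $c=2R=2$ are the operators $\cG_{ab}(\phi)\,\psi^{+a}\!\cdot\psi^{+b}$. The descendants among them are $D^+\!\cdot(h_a(\phi)\psi^{+a})$, for which $\cG_{ab}=\del_{(a}h_{b)}$. These include all constant $\cG_{ab}$, so the primaries have $\bar c>4$. By (iii), the pairs $(\cH,\cG)$ map onto $I_4$, and the kernel consists of the pairs
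\begin{equation}\label{freerel}
\cH=f_0+g_a\Wb^a+\cc,\qquad \cG=dh_a\,dW^a ,
\end{equation}
with $f_0$, $g_a$ and $h_a$ holomorphic.

A section of $\cE$ can be written uniquely as $1\otimes f_0+W^a\otimes f_a+W_{Da}\otimes\tilde f^a$. At leading order $W_{Da}=\tau_{ab}W^b$, and (\ref{rel}) becomes (\ref{freerel}) with
\begin{equation}
g_a=f_a+\bar\tau_{ab}\tilde f^b,\qquad h_a=f_a+\tau_{ab}\tilde f^b .
\end{equation}
This change of variables is invertible because ${\rm Im}\,\tau$ is. So (\ref{seq4}) is exact at $C^\infty\oplus\cT$.

Next we list the solutions of $\cH=\cG=0$, counting real dimensions.
\begin{itemize}
\item In degree 0, $f_0$ is an imaginary constant. The dimension is $1$.
\item In degree 1, $g_a$ and $h_a$ are constants and $f_0=-\bar g_aW^a$. The dimension is $4n$.
\item In degree 2, $f_0=0$, while $g_a$ and $h_a$ are linear with anti-Hermitian and antisymmetric coefficient matrices respectively. The dimension is $n^2+n(n-1)$.
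\end{itemize}
There are none in higher degree, since the four pieces of $\cH$ then have different bidegrees, and $\del_{(a}h_{b)}=0$ forces $h_a$ to be affine.

Let $E_1\subset E$ consist of the functions vanishing at $p$. The graded pieces of $\Lambda^2E$ are $\Lambda^2\C$, $\C\otimes_\R E_1$ and $\Lambda^2E_1$, of dimensions $1$, $4n$ and $2n^2-n$. These agree with the list, so it suffices to show that each piece maps injectively to $\cE$. The element $1\wedge i$ maps to $1\otimes2i$. The element $k\wedge z$ maps to $-z\otimes k$ modulo $1\otimes\cO$. Finally, $z\mapsto dz(p)$ identifies $E_1$ with the holomorphic linear functions, so the third map is the inclusion $\Lambda^2E_1\subset E_1\otimes_\R E_1$. Thus (\ref{seq4}) is exact at leading order.

\paragraph{Five derivatives:}
The singlets of weight one are the $X_\beta$, with $\beta$ a polynomial $(0,2)$-form, and their conjugates. The descendants among the $X_\beta$ are $\Db_m(\alpha_{\bar a}\bar\psi^a_m)$, for which $\beta$ is $\delb$-exact. If $\beta$ has degree $k$ in $W$, then $X_\beta$ has $\bar c=2+2k$ and $c\ge4$. Its primary part is therefore short exactly when $k=0$. So $\Omega^{0,2}$ maps onto $I_5$ with kernel $\delb\Omega^{0,1}+\bar\Omega^2$.

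Exactness at the other places of (\ref{seq5}) follows from the polynomial Poincar\'e lemma in $\Wb$. If $\delb\alpha+\gamma=0$ with $\gamma\in\bar\Omega^2$, then $\gamma$ is closed, so $\gamma=-d\gamma'$, and then $\alpha-\gamma'=\delb\alpha'$. The same argument one step to the left gives $\alpha-\gamma'\in\cO$. Lastly, $f+\gamma=0$ with $f\in\cO$ and $\gamma\in\bar\Omega^0$ makes both constant.

\paragraph{Six or more derivatives:}
We must compute the singlets of weight $v\ge2$ in $H_q(\ft,A)$. A long multiplet is a free module, so it contributes only its primary, at $q=0$.

For the short multiplets we use the argument of Casselman and Osborne \cite{co}. For any $\mathfrak g$-module $V$, two operators act on $H_q(\ft,V)$. One is $\zeta$. The other is $\Pi$, regarded as a polynomial in $\Delta$, $r$ and the three $\SU(2)$ Casimirs acting on chains. They agree on $H_0=V/\ft V$ by the definition of the Harish-Chandra image. Both are natural in $V$ and commute with connecting homomorphisms. Write $V$ as a quotient of a free $U(\mathfrak g)$-module, with kernel $V'$. Since $U(\mathfrak g)$ is free over $U(\ft)$, $H_q(\ft,V)$ embeds in $H_{q-1}(\ft,V')$ for $q\ge1$. By induction the two operators agree for all $q$.

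On a short multiplet $\zeta=0$, and on a singlet
\begin{equation}
\Pi=c^2(c^2-4)\,\bar c^{\,2}(\bar c^{\,2}-4).
\end{equation}
All chains have $c,\bar c\ge0$. So short multiplets contribute singlet homology only where $c$ or $\bar c$ is $0$ or $2$. By conjugation it is enough to compute the sectors $c=0$ and $c=2$ of the full complex.

A chain with $c=0$ contains only $\lambda$ and $\phi$. The singlets of weight $v$ are $(\lambda^2)^vf(\phi)$. They all have $q=2v$, so they all survive in homology.

Now let $c=2$. Apart from $\lambda$'s and $\phi$'s, a chain contains either one object with $c=2$ or two objects with $c=1$.
\begin{itemize}
\item The single objects $F$, $\del\psi$ and $\del^2\phi$ have $j=1$ and cannot appear in a singlet. This leaves $(\bar\phi,\bar\psi,\bar F)$.
\item The objects with $c=1$ form the pairs $(\psi^i_\alpha,\del_{\alpha\dot\alpha}\phi)$ in $A$ and $(D^i_\alpha,\del_{\alpha\dot\alpha})$ in $\ft$. Each pair is an undotted doublet tensored with the module $U$ spanned by $e^i$ and $e_{\dot\alpha}$, with $\Db_{j\dot\alpha}e^i=\delta^i_je_{\dot\alpha}$. Contracting the undotted indices of two pairs gives $U\otimes U$, or its graded symmetric or antisymmetric part.
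\end{itemize}
In terms of the spins $(\bar\jmath,R)$, the two parts of $U\otimes U$ are
\begin{equation}
Y_1:\ (0,0)\to(\tfrac12,\tfrac12)\to(1,0),\qquad\quad
Y_2:\ (0,1)\to(\tfrac12,\tfrac12)\to(0,0),
\end{equation}
where each arrow is a nonzero action of $\Db$. The multiplet $(\bar\phi,\bar\psi,\bar F)$ is another copy of $Y_1$.

Let $t$ be the singlet and $\chi_m$ the $\mathrm{SO}(4)$ vector in $Y_1$ or $Y_2$. We normalize them so that $\Db_mt=\chi_m$ in $Y_1$, and $\Db_m\chi_{m'}=\delta_{mm'}t$ in $Y_2$. Polynomials in $\lambda$ contain only representations with $\bar\jmath=R$. So the singlet chains are $(\lambda^2)^kt$ and $(\lambda^2)^k\lambda_m\chi_m$, times polynomials in $\phi$. We find
\begin{equation}
\begin{aligned}
Y_1:&\quad \delta'\big[(\lambda^2)^kt\big]=2k\,(\lambda^2)^{k-1}\lambda_m\chi_m ,\\
Y_2:&\quad \delta'\big[(\lambda^2)^k\lambda_m\chi_m\big]=(2k+4)\,(\lambda^2)^kt .
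\end{aligned}
\end{equation}
The homology of $\delta'$ therefore comes only from the bottom components $t$ of the copies of $Y_1$. Such a $t$ is either $\bar\phi$ or a product of two objects of weight $\frac12$, so its weight is at most one. Hence $\delta'$ has no homology at weight $v\ge2$. The chains form a finite double complex, graded by the number of $\lambda$'s and the number of other factors of $\ft$, with $\delta'$ as one of its differentials. So $\delta$ has no homology in this sector either.

For $v\ge2$ the singlet homology thus consists of the long primaries at $q=0$, and of $(\lambda^2)^vf(\phi)$ and its conjugate at $q=2v$. By (iii) the long primaries map isomorphically to $I_{v+4}$. So (\ref{seq6}) is exact at leading order.

\section{Taylor series arguments}

Exactness at leading order gives exactness for formal power series around each vacuum. We need it for smooth and holomorphic functions. We avoid questions of convergence by treating the Taylor series at all vacua at once, using Spencer's resolution \cite{spencer}. The reduction of a complex of differential operators to the Poincar\'e lemma is developed in a related setting in \cite{khavkine}.

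\paragraph{A lemma on differential complexes:}
Let $0\to\cS^0\to\cdots\to\cS^\ell$ be a complex of differential operators. Suppose that each $\cS^k$ is a finite sum of local systems and of sheaves of smooth, holomorphic or antiholomorphic sections of vector bundles. Let $J^k$ be the bundle whose fiber at $p$ is the space of formal Taylor series of $\cS^k$ at $p$. The operators induce bundle maps $J^k\to J^{k+1}$.

A section of $J^k$ is a series $\sigma(x,y)$ in a formal displacement $y$, with coefficients depending smoothly on the base point $x$. There is a flat connection $\nabla=d_x-d_y$, where $d_y=dx^i\,\del/\del y^i$, and it commutes with the bundle maps. Let $Q$ be the cokernel of $J^{\ell-1}\to J^\ell$, and let $Q^\nabla$ be its sheaf of flat sections.

\emph{Suppose that the $J^k$ are filtered by degree as in section 3, and that at every point the leading-order complex is exact at $\cS^0,\ldots,\cS^{\ell-1}$. Then the associated graded of $Q$ is the leading-order cokernel, and}
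\begin{equation}\label{lemma}
0\to\cS^0\to\cdots\to\cS^\ell\to Q^\nabla\to0
\end{equation}
\emph{is an exact sequence of sheaves.}

To prove this, note that in each degree the leading-order complex is an exact complex of finite-rank bundles starting with $0$. Its maps therefore have constant rank and can be split smoothly. Solving degree by degree, we find that the images $Z^k\subset J^k$ are subbundles whose associated gradeds are the leading-order images. We also find that the sequences
\begin{equation}\label{short}
0\to Z^k\to J^k\to Z^{k+1}\to0,\qquad Z^0=0,\quad Z^{\ell+1}=Q,
\end{equation}
are exact on smooth sections, and so on differential forms.

Next, the complex of $J^k$-valued forms with differential $\nabla$ is a resolution of $\cS^k$. For a local system this is the Poincar\'e lemma. For smooth sections, the flat sections are the Taylor series of actual sections. If $\sigma$ is a closed form of positive form degree, its lowest-order part in $y$ is $d_y$-closed, and so equals $d_y\rho$. Then $\sigma+\nabla\rho$ starts at higher order in $y$, and iterating shows that $\sigma$ is exact. For holomorphic sections only holomorphic $y$'s occur. The same iteration then reduces the complex to the Dolbeault complex, which is a resolution. The antiholomorphic case is the conjugate.

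Now take the long exact sequences of $\nabla$-cohomology sheaves of (\ref{short}). By induction from $Z^0=0$, no $Z^k$ has cohomology in positive form degree. So each sequence $0\to(Z^k)^\nabla\to\cS^k\to(Z^{k+1})^\nabla\to0$ is exact. Splicing these gives (\ref{lemma}).

\paragraph{Application to the effective action:}
We first apply the lemma to total derivatives. Let $\cK^0\to\cdots\to\cK^4$ be the complex of (T1) with $A$ replaced by $\cA$. For $w=4$ we put the constants in front of $\cK^0$. For $w=3$ we have $\cK^0=\cK^1=0$, and we put the local system of the $2n$ closed field strengths in front of $\cK^2$. By (T1) the lemma applies. It identifies Lagrangians modulo local total derivatives with the flat sections of the bundle $P$ of formal Lagrangians modulo formal total derivatives. The associated graded of $P$ is $K^4/dK^3$.

We claim that the leading part of a supersymmetric element of $P$ lies in $I_w$. Let $L$ be a representative which starts in degree $\nu$, and suppose $DL=\del_\mu J^\mu$. If $J^\mu$ starts in a degree below $\nu$, then its leading part is conserved in the free theory. By (T2) that part can be removed by subtracting some $\del_\nu B^{[\mu\nu]}$. After finitely many steps $J^\mu$ starts in degree at least $\nu$. The same holds for $\Db L$. The leading part of $L$ is then supersymmetric in the free theory, as claimed.

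Now apply the lemma to one of (\ref{seq4}), (\ref{seq5}) or (\ref{seq6}), with $\cI_w$ omitted. The map to $\cI_w$ induces a bundle map $Q\to P$ which commutes with $\nabla$ and has supersymmetric image. By section 3 its leading part is injective with image $I_w$. So it embeds $Q$ as a subbundle of $P$, and $Q^\nabla\to\cI_w$ is injective.

Conversely, take a local section of $\cI_w$. At each point the leading part of its class in $P$ lies in $I_w$. We can therefore subtract an element of $Q$ and raise its degree. Repeating this shows that the class lies in $Q$ at every point. The section is thus a flat section of $Q$, and $\cI_w=Q^\nabla$. With (\ref{lemma}) this proves that the three sequences are exact.

The same argument with $Q=0$ gives $\cI_3=0$. It also shows that the assumption of $\SU(2)_R$ invariance can be dropped for $w=3$ and $w=4$, since section 3 found no free non-singlet terms of these weights.

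\section{Global terms on the Coulomb branch}

We now take cohomology. Sheaves of smooth sections have no higher cohomology. On a Stein manifold the same is true of coherent analytic sheaves and their conjugates, by Cartan's theorem B.

\paragraph{Four-derivative terms:}
Let $\cR=\cE/\Lambda^2E$. By (\ref{seq4}), a four-derivative term is a collection of pairs $(\cH,\cG)$, one for each patch, which differ on overlaps by sums of expressions (\ref{rel}). This is the complete gluing rule, for any monodromy. The long exact sequence of $0\to\cR\to C^\infty\oplus\cT\to\cI_4\to0$ gives the first line of (\ref{main}). If $M$ is Stein, then $H^1(M,\cT)$, $H^1(M,\cE)$ and $H^2(M,\cE)$ vanish, and
\begin{equation}
\CS_4(M)\cong H^1(M,\cR)\cong H^2(M,\Lambda^2E).
\end{equation}

The superfield $\cL^{+4}$ of (\ref{L4}) vanishes on the relations, so it is globally defined even when $\cH$ and $\cG$ are not. Every four-derivative term can therefore be written on shell in the duality-covariant form $\int d^4x\,du\,d^4\theta^+\cL^{+4}$, with no potential superfield. In this sense the elements of $\CS_4$ are $N=2$ analogs of the F-terms of \cite{bw}.

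The terms of \cite{aabe2} have $\cH\propto B_a\Wb^a+\cc$, where the $B_a$ jump by antiholomorphic functions. For single-valued $W^a$ their classes lie in the image of $H^1(M,\cO)\to H^1(M,\cR)$, which is zero when $M$ is Stein. The example proposed there, $T^2/\Z_2$ with its fixed points removed, is itself Stein. On the punctured torus the periods of $W$ can be cancelled by a linear combination of $\Wb$ and the conjugate of the Weierstrass zeta function. So $dW$ is $\del$-exact there unless growth conditions are imposed.

\paragraph{Five-derivative terms:}
By (\ref{seq5}), $\cI_5=\Omega^{0,2}/(\delb\Omega^{0,1}+\bar\Omega^2)$. The denominator is the kernel of $\del\delb$, and every $d$-closed $(1,3)$-form is locally $\del\delb$-exact. So the five-derivative terms are in one-to-one correspondence with the closed $(1,3)$-forms $\omega$ on $M$, through
\begin{equation}
S_\omega=\int d^4x\,d^8\theta\,X_\beta+\cc,\qquad \omega=\del\delb\beta\ \text{ locally}.
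\end{equation}
This is a global full superspace integral exactly when $\beta$ can be chosen globally. The quotient is by definition $H^{1,3}_{\rm BC}(M)$. If $M$ is Stein, the four sheaves between $\C$ and $\cI_5$ in (\ref{seq5}) have no higher cohomology, and the quotient is $H^4(M,\C)$.

\paragraph{Terms with six or more derivatives:}
In (\ref{seq6}) there are $2v+1$ sheaves of smooth sections between $\cO$ and $\cI_{v+4}$. The cokernel of $\cC_0(M)\to\cI_{v+4}(M)$ is therefore $H^{2v+1}(M,\cO)=H^{0,2w-7}_{\delb}(M)$, which vanishes for Stein $M$. This completes the proof of (\ref{main}) and (\ref{stein}).

Since (\ref{dol}) is a map of resolutions of $\cO$, the term representing a $\delb$-closed $(0,2w-7)$-form $\omega$ is
\begin{equation}
S_\omega=\int d^4x\,d^8\theta\,X_\beta+\cc,\qquad \omega=\delb\beta\ \text{ locally},
\end{equation}
with $X_\beta$ given by (\ref{Xbeta}). On a complex torus with constant $\tau$, for example, $\CS_5$ has complex dimension $n\binom n3$, and $\CS_w$ has complex dimension $\binom{n}{2w-7}$ for $w\ge6$. So global terms occur at arbitrarily high order as the rank grows.

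\paragraph{Rank one:}
A non-compact Riemann surface is Stein and is homotopy equivalent to a graph. So $H^2$ of every local system vanishes, and all the $\CS_w$ are zero. We now show that every global holomorphic term is also equal to a global $\cH$ term. For this it suffices to show that every $\cG\in\cT(M)$ is the $\cT$-component of a global section of $\cR$.

Consider the surjective $\cO$-linear map from $\cE$ to holomorphic one-forms given by $z\otimes f\mapsto f\,dz$, and call its kernel $\cE'$. By theorem B every global one-form lifts to $\cE(M)$. For the section $1\otimes f_0+W\otimes f+W_D\otimes\tilde f$, the one-form is $h\,dW$ with $h=f+\tau\tilde f$, and the $\cT$-component is
\begin{equation}\label{rank1}
(h'-\tau'\tilde f)\,dW^2 .
\end{equation}

Suppose first that $\tau$ is not constant, and let $\Sigma$ be the divisor of zeros of $d\tau$. On $\cE'$ the map (\ref{rank1}) is $\cO$-linear, and its image is the sheaf of forms vanishing on $\Sigma$. By theorem B every global $\cG$ vanishing on $\Sigma$ comes from $\cE'(M)$. For a general $\cG$, choose a global one-form with prescribed finite jets on the discrete set $\Sigma$, so that $\cG-h'dW^2$ vanishes on $\Sigma$. Lifting it to $\cE(M)$ and subtracting reduces the problem to the previous case.

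Suppose instead that $\tau$ is constant. Then $h\,dW\mapsto h'dW^2$ is globally defined and locally surjective, and its kernel is the local system $\mathbb L=\C\,dW$. The obstruction to writing $\cG=h'dW^2$ globally is a class in $H^1(M,\mathbb L)$. The map $\Lambda^2E\to\mathbb L$ sending $z\wedge z'$ to $z'dz-z\,dz'$ is surjective, as we see by taking $z'$ constant. Since $H^2$ of its kernel vanishes, the obstruction lifts to $H^1(M,\Lambda^2E)$. Since $H^1(M,\cE)=0$, the lift is the coboundary of a global section of $\cR$. Subtracting the $\cT$-component of this section from $\cG$ removes the obstruction. What remains is $h'dW^2$ for a global one-form, and so comes from $\cE(M)$.

Thus on a non-compact one-dimensional Coulomb branch every higher-derivative term is a global full superspace integral. Modulo field redefinitions, and without growth conditions, the answer to the question left open in \cite{aabe2} is no.

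\paragraph{Gauge theory examples:}
Consider pure $\SU(N)$ gauge theory with $N\ge3$. Its vacua are labelled by monic polynomials $P(x)$ of degree $N$ with no $x^{N-1}$ term, and $M$ is the locus where the discriminants $d_\pm$ of $P\mp2\Lambda^N$ are both nonzero \cite{sun}. Take $\cG=0$ and
\begin{equation}\label{example}
\cH=i\,\log d_+\ \overline{\log d_-}+\cc
\end{equation}
A change of branch adds the real part of a holomorphic function to $\cH$, so (\ref{example}) defines a global term.

There are no masses, so the monodromies involve no shifts and $\Lambda^2\C\cong\R$ is a direct summand of $\Lambda^2E$. The term is glued using only the subcomplex $\Lambda^2\C\to1\otimes\cO\to C^\infty$ of (\ref{seq4}), which describes K\"ahler transformations. Its class therefore lies in the summand $H^2(M,\R)$ of $\CS_4$, and is a nonzero multiple of $[i\del\delb\cH]$.

Near a vacuum where $P$ is a Chebyshev polynomial, the $N-1$ critical values of $P$ are local coordinates, since their Jacobian is a Vandermonde determinant. At that vacuum they equal $\pm2\Lambda^N$, and both signs occur. Moving all but one of each sign gives a point where $d_+=0$ and $d_-=0$ cross transversally. On a small torus $d_\pm=\epsilon e^{i\vartheta_\pm}$ around this point,
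\begin{equation}
i\del\delb\cH=-2\,d\vartheta_+\wedge d\vartheta_- ,
\end{equation}
which has nonzero integral. So (\ref{example}) is a nontrivial global Chern-Simons-like term.

For $N=3$ the two discriminant curves are cuspidal cubics, each homeomorphic to $\C$, and they meet in three points. So $\chi(M)=1-(2-3)=2$. The local system $\Lambda^2E$ has rank 15, and an affine surface has no cohomology above degree two. Hence $h^0-h^1+h^2=30$ with $h^0\le15$, and $\dim\CS_4\ge15$.

With finite monodromy an exact count is easy. On the Coulomb branch of the $N=4$ $\SU(3)$ theory, viewed as an $N=2$ theory, $M=\widetilde M/S_3$, where $\widetilde M$ is the space of three distinct ordered points with zero sum. Here $E$ is two copies of the representation $\mathbf1\oplus\mathbf2$ of $S_3$, so
\begin{equation}
\Lambda^2E=2\cdot\mathbf1\ \oplus\ 3\cdot\mathbf1'\ \oplus\ 5\cdot\mathbf2 .
\end{equation}
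The group $H^2(\widetilde M,\R)$ is two-dimensional, spanned by three cyclically permuted classes with zero sum \cite{arnold}, so it is the $\mathbf2$. Therefore $\CS_4=(H^2(\widetilde M,\R)\otimes\Lambda^2E)^{S_3}$ has dimension exactly five.

Five-derivative global terms on Stein Coulomb branches first appear at rank four. For the $N=4$ $\mathrm{SO}(9)$ theory, $M$ is the space of four distinct unordered nonzero points $x_i$. The holomorphic form
\begin{equation}
\prod_{i<j}\frac{x_i+x_j}{x_i-x_j}\ \frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_4}{x_4}
\end{equation}
is permutation invariant, and has period $(2\pi i)^4$ on a torus with $|x_1|>\cdots>|x_4|$. So $\CS_5\ne0$.

These results determine which terms $N=2$ supersymmetry and duality allow at first order. They do not determine which of them a given microscopic theory generates. That depends on the behavior of the terms near the singularities and at infinity, which we have left unconstrained.

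\begin{thebibliography}{99}

\bibitem{h} M.~Henningson, \emph{Extended superspace, higher derivatives and $SL(2,\Z)$ duality}, hep-th/9507135.

\bibitem{dgr} B.~de Wit, M.~T.~Grisaru and M.~Ro\v cek, \emph{Nonholomorphic corrections to the one-loop $N=2$ super Yang-Mills action}, hep-th/9601115.

\bibitem{aabe1} P.~C.~Argyres, A.~M.~Awad, G.~A.~Braun and F.~P.~Esposito, \emph{Higher-derivative terms in $N=2$ supersymmetric effective actions}, hep-th/0306118.

\bibitem{aabe2} P.~C.~Argyres, A.~M.~Awad, G.~A.~Braun and F.~P.~Esposito, \emph{On superspace Chern-Simons-like terms}, hep-th/0411081.

\bibitem{allm} P.~Argyres, M.~Lotito, Y.~L\"u and M.~Martone, \emph{Geometric constraints on the space of $N=2$ SCFTs I: physical constraints on relevant deformations}, arXiv:1505.04814.

\bibitem{cdi} C.~C\'ordova, T.~T.~Dumitrescu and K.~Intriligator, \emph{Deformations of superconformal theories}, arXiv:1602.01217.

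\bibitem{hmorw} S.~Hellerman, S.~Maeda, D.~Orlando, S.~Reffert and M.~Watanabe, \emph{Universal correlation functions in rank 1 SCFTs}, arXiv:1804.01535.

\bibitem{bw} C.~Beasley and E.~Witten, \emph{New instanton effects in supersymmetric QCD}, hep-th/0409149.

\bibitem{gios} A.~S.~Galperin, E.~A.~Ivanov, V.~I.~Ogievetsky and E.~S.~Sokatchev, \emph{Harmonic Superspace}, Cambridge University Press (2001).

\bibitem{sw} N.~Seiberg and E.~Witten, hep-th/9407087 and hep-th/9408099.

\bibitem{bbh} G.~Barnich, F.~Brandt and M.~Henneaux, \emph{Local BRST cohomology in gauge theories}, hep-th/0002245.

\bibitem{ms} M.~Movshev and A.~Schwarz, \emph{Supersymmetric deformations of maximally supersymmetric gauge theories}, arXiv:0910.0620.

\bibitem{clwy} C.-M.~Chang, Y.-H.~Lin, Y.~Wang and X.~Yin, \emph{Deformations with maximal supersymmetries part 1: on-shell formulation}, arXiv:1403.0545.

\bibitem{dp} V.~K.~Dobrev and V.~B.~Petkova, Phys.\ Lett.\ B {\bf162} (1985) 127; F.~A.~Dolan and H.~Osborn, hep-th/0209056.

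\bibitem{kac} V.~G.~Kac, Proc.\ Natl.\ Acad.\ Sci.\ USA {\bf81} (1984) 645; A.~Sergeev, Represent.\ Theory {\bf3} (1999) 250; M.~Gorelik, \emph{The Kac construction of the centre of $U(\mathfrak g)$ for Lie superalgebras}, J.\ Nonlinear Math.\ Phys.\ {\bf11} (2004) 325.

\bibitem{mack} G.~Mack, \emph{All unitary ray representations of the conformal group $SU(2,2)$ with positive energy}, Commun.\ Math.\ Phys.\ {\bf55} (1977) 1.

\bibitem{co} W.~Casselman and M.~S.~Osborne, \emph{The $\mathfrak n$-cohomology of representations with an infinitesimal character}, Compositio Math.\ {\bf31} (1975) 219.

\bibitem{spencer} D.~C.~Spencer, \emph{Overdetermined systems of linear partial differential equations}, Bull.\ Amer.\ Math.\ Soc.\ {\bf75} (1969) 179.

\bibitem{khavkine} I.~Khavkine, \emph{Compatibility complexes of overdetermined PDEs of finite type, with applications to the Killing equation}, arXiv:1805.03751.

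\bibitem{sun} A.~Klemm, W.~Lerche, S.~Theisen and S.~Yankielowicz, hep-th/9411048; P.~C.~Argyres and A.~E.~Faraggi, hep-th/9411057.

\bibitem{arnold} V.~I.~Arnold, \emph{The cohomology ring of the colored braid group}, Math.\ Notes {\bf5} (1969) 138.

\end{thebibliography}

\end{document}
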